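\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Gr}{Gr}

\title{A short proof that dimension expanders need not be quantum expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs of bounded degree, vertex expansion and spectral expansion are equivalent. Li, Qiao, Wigderson, Wigderson and Zhang proved that the linear-algebraic versions of these notions are not: a unitary dimension expander can have arbitrarily small quantum expansion.

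We give a short, elementary proof. It rests on a one-line identity, by which the Cayley transform of a matrix enlarges every subspace exactly as much as the matrix itself does. This yields an explicit formula that moves any unitary tuple close to the identity while preserving its dimension edge expansion. Adding a parameter count, we obtain from scratch, in every dimension $n\geq2$, two unitary matrices with dimension expansion at least $1/4$ and arbitrarily small quantum expansion.
\end{abstract}

\section{Introduction}

\subsection{Two linear-algebraic notions of expansion}

Expansion in a graph can be measured by counting the neighbors of a set, or by computing a spectral gap. Each measure has a counterpart for tuples of matrices. The first becomes \emph{dimension expansion}, which was proposed by Barak, Impagliazzo, Shpilka and Wigderson (see \cite{LZ08,DS11}). The second becomes \emph{quantum expansion}, due to Hastings \cite{Has07} and to Ben-Aroya and Ta-Shma \cite{BT07}.

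Lubotzky and Zelmanov \cite{LZ08} showed, in the language of representations, that unitary quantum expanders are dimension expanders, and they asked about the converse. Li, Qiao, Wigderson, Wigderson and Zhang \cite{LQWWZ} proved that the converse fails.\footnote{Statement numbers and descriptions of proofs refer to the preprint of \cite{LQWWZ}. We have not compared with the proofs in the journal version.} Their idea, which we keep, is to move a dimension expander very close to the identity, where it cannot be a quantum expander. The difficulty is to retain dimension expansion along the way. They move along the path $s\mapsto U^s$ and control it by an induction on Taylor coefficients, local sections of a bundle over the Grassmannian, and several compactness arguments.

In this note we choose a different path, along which the difficulty does not arise. For a Hermitian matrix $H$ and $t>0$, consider the \emph{Cayley transform}
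\[
    C_t(H)=(I-itH)^{-1}(I+itH).
\]
It is unitary and tends to $I$ as $t\to0$. Moreover, every subspace $V$ satisfies
\begin{equation}\label{eq:key}
    (I-itH)\bigl(V+C_t(H)V\bigr)=(I-itH)V+(I+itH)V=V+HV.
\end{equation}
Hence $\dim(V+C_t(H)V)$ does not depend on $t$ at all.

\subsection{Definitions}

Throughout, $n\geq2$, and $\vB=(B_1,\dots,B_d)\in\M(n,\bC)^d$ is a tuple of $n\times n$ complex matrices. We call $\vB$ \emph{unitary} if each $B_j$ is unitary. For a subspace $V\leq\bC^n$, we write $\vB(V)=B_1V+\dots+B_dV$.

\begin{definition}
The \emph{dimension expansion} of $\vB$ is
\[
    \mu(\vB)=\min_{\substack{V\leq\bC^n\\1\leq\dim V\leq n/2}}\frac{\dim(V+\vB(V))-\dim V}{\dim V}.
\]
\end{definition}

\begin{definition}
For a unitary tuple $\vB$, define linear maps on $\M(n,\bC)$ by
\[
    \Phi_\vB(X)=\frac1d\sum_{j=1}^dB_jXB_j^*,\qquad \Lambda_\vB(X)=X-\Phi_\vB(X).
\]
The \emph{quantum expansion} $\lambda(\vB)$ is the second-smallest singular value of $\Lambda_\vB$ with respect to the Hilbert--Schmidt inner product.\footnote{Another convention takes one minus the second-largest singular value of $\Phi_\vB$. We will bound the operator norm of $\Lambda_\vB$, which is an upper bound under either convention.}
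\end{definition}

\subsection{Main results}

The separation theorem \cite[Theorem 1.8]{LQWWZ} asserts that for some constants $d$ and $\mu>0$, for every $\varepsilon>0$ and all large $n$, there is a unitary $d$-tuple with $\mu(\vB)\geq\mu$ and $\lambda(\vB)<\varepsilon$. We prove it with $d=2$ and $\mu=1/4$, in every dimension.

\begin{theorem}\label{thm:main}
For every $n\geq2$ and $\varepsilon>0$, there is a unitary pair $\vB\in\M(n,\bC)^2$ with $\mu(\vB)\geq1/4$ and $\lambda(\vB)<\varepsilon$.
\end{theorem}

The length $2$ is optimal, since a single matrix has an eigenvector. The authors of \cite{LQWWZ} also prove a stronger statement, which converts \emph{any} unitary dimension expander into a poor quantum expander. We recover it with the same bound.

\begin{theorem}\label{thm:transfer}
For every unitary tuple $\vU\in\M(n,\bC)^d$ and every $\varepsilon>0$, there is a unitary tuple $\vB\in\M(n,\bC)^d$ with $\lambda(\vB)<\varepsilon$ such that
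\[
    \dim(V+B_jV)=\dim(V+U_jV)\qquad\text{for all $j$ and all }V\leq\bC^n.
\]
In particular, $\mu(\vB)\geq\mu(\vU)/d$.
\end{theorem}

The argument in \cite{LQWWZ} does not say how far along the path one must go. Ours is explicit: after multiplying each $U_j$ by a suitable scalar, we apply a M\"obius transformation with parameter $t=\varepsilon/(4n)$. Also, \cite{LQWWZ} takes the existence of unitary dimension expanders as an input. Given that input, Theorem~\ref{thm:transfer} already implies the separation. We nevertheless prove the existence statement we need, so that neither theorem relies on any earlier result about expanders.

The ingredients have precedents. Identity \eqref{eq:key} is a relative of the nullity theorem \cite{FM86}, which implies that inverting a matrix preserves the ranks of its off-diagonal blocks. Del Corso, Poloni, Robol and Vandebril \cite{DPRV} use the Cayley transform to carry low-rank structure between Hermitian and unitary matrices. Our parameter count is a crude Hermitian version of a known argument that generic tuples are dimension expanders: see Dvir and Shpilka \cite{DS11} and Jezernik and Reineke \cite{JR26} over finite fields, and Reineke \cite{Rei22} for the sharp constant over algebraically closed fields.

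One can also deduce the separation from Reineke's work, because the expanders form a Zariski-open set and every neighborhood of $I$ in the unitary group is Zariski dense in $\M(n,\bC)$. That route depends on elimination theory and does not give an explicit conversion. Identity \eqref{eq:key} makes both of its algebro-geometric steps unnecessary.

\subsection{Notation}

We write $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_{S_2}$ for the Hilbert--Schmidt norm, and recall that $\norm{AXB}_{S_2}\leq\norm A\norm X_{S_2}\norm B$. For a matrix $A$ and a subspace $V$, put
\[
    \partial_A(V)=\dim(V+AV)-\dim V.
\]
This is the dimension of the image of $AV$ in $\bC^n/V$. The image of $\vB(V)$ is the sum of the images of the $B_jV$, so
\begin{equation}\label{eq:max-sum}
    \max_j\partial_{B_j}(V)\leq\dim(V+\vB(V))-\dim V\leq\sum_{j=1}^d\partial_{B_j}(V).
\end{equation}

\subsection{Organization}

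Section~\ref{sec:proof} contains the complete proofs of Theorems~\ref{thm:main} and~\ref{thm:transfer}. Section~\ref{sec:powers}, which those proofs do not use, treats the fractional powers of \cite{LQWWZ}. Section~\ref{sec:conclusion} has some final remarks.

\section{Dimension expanders close to the identity}\label{sec:proof}

Our main tool is the following proposition.

\begin{proposition}\label{prop:cayley}
Let $H_1,\dots,H_d\in\M(n,\bC)$ be Hermitian, let $t>0$, and put $B_j=C_t(H_j)$. Then $\vB=(B_1,\dots,B_d)$ is unitary, and
\begin{enumerate}
    \item[\rm(1)] $\partial_{B_j}(V)=\partial_{H_j}(V)$ for all $j$ and all $V\leq\bC^n$;
    \item[\rm(2)] $\lambda(\vB)\leq4t\max_j\norm{H_j}$.
\end{enumerate}
\end{proposition}

For Theorem~\ref{thm:main}, we also need some expanding matrices to which it can be applied.

\begin{proposition}\label{prop:generic}
There are Hermitian $H_1,H_2\in\M(n,\bC)$ such that $\max_j\partial_{H_j}(V)\geq\frac14\dim V$ for every subspace $V$ with $1\leq\dim V\leq n/2$.
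\end{proposition}

Both theorems follow quickly from these statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H_1,H_2$ from Proposition~\ref{prop:generic}, and let $B_j=C_t(H_j)$. By Proposition~\ref{prop:cayley}(1) and \eqref{eq:max-sum}, we have $\mu(\vB)\geq1/4$ for every $t>0$. By Proposition~\ref{prop:cayley}(2), we have $\lambda(\vB)<\varepsilon$ once $t$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The eigenvalues of $U_j$ miss an open arc of length $2\pi/n$ on the unit circle. Multiplying $U_j$ by a scalar of modulus one changes no subspace $U_jV$, so we may assume that this arc is centered at $-1$. Each eigenvalue is then $e^{i\theta}$ with $|\theta|\leq\pi-\pi/n$.

Let $H_j$ be the Hermitian matrix obtained from $U_j$ by keeping the eigenvectors and replacing each eigenvalue $e^{i\theta}$ by $x=\tan(\theta/2)$. Since $(1+ix)/(1-ix)=e^{i\theta}$, we have $U_j=C_1(H_j)$. Also $\norm{H_j}\leq\cot(\pi/(2n))<n$.

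Set $B_j=C_t(H_j)$ with $t=\varepsilon/(4n)$. Proposition~\ref{prop:cayley} gives $\lambda(\vB)<\varepsilon$ and
\[
    \partial_{B_j}(V)=\partial_{H_j}(V)=\partial_{U_j}(V)\qquad\text{for all $j$ and $V$}.
\]
Finally, if $1\leq\dim V\leq n/2$, then \eqref{eq:max-sum} yields
\[
    \dim(V+\vB(V))-\dim V\geq\max_j\partial_{U_j}(V)\geq\frac1d\sum_{j=1}^d\partial_{U_j}(V)\geq\frac{\mu(\vU)}d\dim V.\qedhere
\]
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:cayley}]
Diagonalize $H_j$ in an orthonormal basis. Its eigenvalues $x$ are real, so $I-itH_j$ is invertible, and $B_j$ is diagonal with entries $(1+itx)/(1-itx)$. Such an entry has modulus $1$, and its distance from $1$ is $|2tx|/|1-itx|\leq2t|x|$. Thus $B_j$ is unitary and $\norm{I-B_j}\leq2t\norm{H_j}$.

Part (1) follows from \eqref{eq:key}, as $I-itH_j$ is invertible. The last equality in \eqref{eq:key} holds because, for each $v\in V$, the vectors $v-itHv$ and $v+itHv$ have the same span as $v$ and $Hv$.

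For part (2), every $X\in\M(n,\bC)$ satisfies
\[
    \norm{X-B_jXB_j^*}_{S_2}=\norm{(I-B_j)X+B_jX(I-B_j)^*}_{S_2}\leq2\norm{I-B_j}\norm X_{S_2}\leq4t\norm{H_j}\norm X_{S_2}.
\]
Averaging over $j$ shows that every singular value of $\Lambda_\vB$ is at most $4t\max_j\norm{H_j}$.
\end{proof}

The idea behind Proposition~\ref{prop:generic} is that Hermitian pairs form a real vector space of dimension $2n^2$, whereas the pairs that fail can be described with fewer parameters. We use the calculus fact that a smooth map $\R^a\to\R^b$ with $a<b$ has image of measure zero.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Fix $1\leq r\leq n/2$, and let $k\geq0$ be the largest integer less than $r/4$. Suppose that a Hermitian pair fails on a subspace $V$ of dimension $r$, so that $\partial_{H_j}(V)\leq k$ for $j=1,2$. After permuting the coordinates, $V$ is spanned by the first $r$ columns of
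\[
    G=\begin{bmatrix}I_r&-X^*\\X&I_{n-r}\end{bmatrix}
\]
for some $(n-r)\times r$ matrix $X$. For any $X$, the matrix $G$ is invertible, since $G-I$ is skew-Hermitian.

The last $n-r$ rows of $G^*$ form the matrix $[-X\ \ I_{n-r}]$, whose kernel is $V$. So the lower-left block of $G^*H_jG$ has rank $\partial_{H_j}(V)\leq k$. It therefore factors as $Y_jZ_j$, with $Y_j$ of size $(n-r)\times k$ and $Z_j$ of size $k\times r$ (the block is zero if $k=0$). Hence
\[
    H_j=(G^*)^{-1}\begin{bmatrix}A_j&(Y_jZ_j)^*\\Y_jZ_j&D_j\end{bmatrix}G^{-1}\qquad(j=1,2),
\]
with $A_j$ and $D_j$ Hermitian of orders $r$ and $n-r$. This expresses $(H_1,H_2)$ as a smooth function of $X$ and the $A_j,D_j,Y_j,Z_j$. The number of real parameters is
\[
    2r(n-r)+2\bigl(r^2+(n-r)^2+2kn\bigr)=2n^2-2r(n-r)+4kn<2n^2,
\]
because $4kn<rn\leq2r(n-r)$. There are only finitely many choices of $r$ and of the permutation, so the failing pairs have measure zero. Any other pair proves the proposition.
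\end{proof}

\section{Fractional powers}\label{sec:powers}

The proof in \cite{LQWWZ} passes through their Theorem 2.1, which states that $\mu(\vU^s)\geq\mu(\vU)/d$ for all small $s>0$. Here $U_j=e^{iH_j}$ for fixed Hermitian matrices $H_j$, and $\vU^s=(e^{isH_1},\dots,e^{isH_d})$. We did not need this statement. For completeness, we note that the algebro-geometric route from the introduction proves it, without the factor $d$.

\begin{proposition}\label{prop:powers}
For every unitary tuple $\vU$ and every choice of the $H_j$, there is $s_0>0$ such that $\mu(\vU^s)\geq\mu(\vU)$ for all $s\in(0,s_0)$.
\end{proposition}

We use the main theorem of elimination theory \cite[Lecture 3]{Har92}: if $Y$ is a complex projective variety, then the projection $\bC^N\times Y\to\bC^N$ maps Zariski-closed sets to Zariski-closed sets. The first paragraph below is standard; compare \cite[Section 2]{Rei22}.

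\begin{proof}
Let $\Gr(n,r)$ be the Grassmannian of $r$-dimensional subspaces of $\bC^n$. The condition $\dim(V+\vB(V))\leq m$ is Zariski closed in $\M(n,\bC)^d\times\Gr(n,r)$. Indeed, on a standard chart where $V$ is the column span of $T$, it says that all minors of order $m+1$ of $[T\ B_1T\ \cdots\ B_dT]$ vanish. Project to $\M(n,\bC)^d$, and take the finite union over the integers $1\leq r\leq n/2$ and $r\leq m<(1+\mu(\vU))r$. We find that $\mathcal Z=\{\vB:\mu(\vB)<\mu(\vU)\}$ is Zariski closed.

Since $\vU\notin\mathcal Z$, some polynomial $p$ vanishes on $\mathcal Z$ but not at $\vU$. The function $s\mapsto p(\vU^s)$ is entire and is nonzero at $s=1$. Its zeros are therefore isolated, and some interval $(0,s_0)$ contains none of them. For $s$ in this interval, $\vU^s\notin\mathcal Z$.
\end{proof}

\section{Conclusion and an open problem}\label{sec:conclusion}

Our argument also separates the two notions of edge expansion studied in \cite{LQWWZ}. Writing $P_V$ for the orthogonal projection onto $V$, the dimension edge expansion and the quantum edge expansion are
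\[
    h_D(\vB)=\min_V\frac{\sum_j\partial_{B_j}(V)}{d\dim V},\qquad
    h_Q(\vB)=\min_V\frac{\sum_j\norm{(I-P_V)B_jP_V}_{S_2}^2}{d\dim V},
\]
where $1\leq\dim V\leq n/2$. The tuple constructed for Theorem~\ref{thm:transfer} satisfies $h_D(\vB)=h_D(\vU)$ exactly. On the other hand, $(I-P_V)B_jP_V=(I-P_V)(B_j-I)P_V$, so $h_Q(\vB)\leq\max_j\norm{B_j-I}^2<\varepsilon^2/4$.

\begin{remark}\label{rem:four}
If the tuple is allowed to grow, the factor $d$ in Theorem~\ref{thm:transfer} can be removed by elementary means, and the input need not be unitary. We rescale the familiar decomposition of a matrix into four unitaries. For Hermitian $H$ and small $t>0$, the matrix $W=\sqrt{I-t^2H^2}+itH$ is unitary and close to $I$, and $W-W^*=2itH$. Given $\vA\in\M(n,\bC)^d$, write $A_j=H_j+iK_j$ with $H_j,K_j$ Hermitian, and let $\vB$ list $W$ and $W^*$ for each of these $2d$ Hermitian matrices. Every $A_j$ lies in the span of these $4d$ unitaries, so $\mu(\vB)\geq\mu(\vA)$. The estimate in the proof of Proposition~\ref{prop:cayley}(2) gives $\lambda(\vB)\leq2\max_j\norm{I-B_j}$, which tends to $0$ with $t$.
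\end{remark}

Theorem~\ref{thm:transfer} is explicit and keeps the length of the tuple, Remark~\ref{rem:four} is explicit and loses no dimension expansion, and Proposition~\ref{prop:powers} keeps both but is not explicit. We do not know how to obtain all three properties together.

\begin{question}
Is there a deterministic polynomial-time algorithm that, given a unitary tuple $\vU$ with entries in $\mathbb Q(i)$ and a rational $\varepsilon>0$, outputs a unitary tuple $\vB$ of the same length with $\mu(\vB)\geq\mu(\vU)$ and $\lambda(\vB)<\varepsilon$?
\end{question}

\begin{thebibliography}{LQWWZ}

\bibitem[BT07]{BT07}
A.~Ben-Aroya and A.~Ta-Shma.
Quantum expanders and the quantum entropy difference problem.
arXiv:quant-ph/0702129, 2007.

\bibitem[DPRV18]{DPRV}
G.~M.~Del Corso, F.~Poloni, L.~Robol and R.~Vandebril.
When is a matrix unitary or Hermitian plus low rank?
arXiv:1811.05854, 2018.

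\bibitem[DS11]{DS11}
Z.~Dvir and A.~Shpilka.
Towards dimension expanders over finite fields.
\emph{Combinatorica}, 31:305--320, 2011.

\bibitem[FM86]{FM86}
M.~Fiedler and T.~L.~Markham.
Completing a matrix when certain entries of its inverse are specified.
\emph{Linear Algebra Appl.}, 74:225--237, 1986.

\bibitem[Har92]{Har92}
J.~Harris.
\emph{Algebraic Geometry: A First Course}.
Springer, 1992.

\bibitem[Has07]{Has07}
M.~B.~Hastings.
Random unitaries give quantum expanders.
\emph{Phys. Rev. A}, 76:032315, 2007.

\bibitem[JR26]{JR26}
U.~Jezernik and M.~Reineke.
Optimality of finite field dimension expanders.
arXiv:2610.32394, 2026.

\bibitem[LQWWZ]{LQWWZ}
Y.~Li, Y.~Qiao, A.~Wigderson, Y.~Wigderson and C.~Zhang.
On linear-algebraic notions of expansion.
arXiv:2212.13154, 2022. Journal version: \emph{Theory of Computing}, 21(1):1--28, 2025.

\bibitem[LZ08]{LZ08}
A.~Lubotzky and E.~Zelmanov.
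Dimension expanders.
\emph{J. Algebra}, 319:730--738, 2008.

\bibitem[Rei22]{Rei22}
M.~Reineke.
Dimension expanders via quiver representations.
arXiv:2202.07334, 2022.

\end{thebibliography}

\end{document}
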